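# Injective Monotone Additive Latent Variable Models Are Identifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exploratory latent variable models are usually identified only up to rotation, unless one assumes pure items, independent factors or sufficient nonlinearity. This paper shows that monotone additive models with bounded attributes need none of these assumptions. If distinct attribute profiles have distinct mean responses, then the set of mean responses determines the number of attributes and every component curve. The curves need only be continuous, the attributes may have any copula with full support, and there is no exceptional set of parameters. The proof uses the persistent homology of linear functionals on this set. For Gaussian or Poisson responses, the result gives exact identifiability with as few indicators as attributes. For binary responses, it gives uniform asymptotic identifiability of the exploratory generalized additive partial-mastery cognitive diagnosis model (GaPM-CDM). It also yields consistency of the sieve marginal maximum likelihood estimator under explicit constraints and growth conditions, which settles a conjecture of Cárdenas-Hurtado et al. (2025) in that setting. A least squares estimator is consistent whenever the numbers of individuals and items both diverge.

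## 1. Introduction

Diagnostic assessments use responses to many items to measure several correlated attributes. Partial-mastery cognitive diagnosis models (PM-CDMs; Shang et al., 2021) represent these attributes by a vector $U\in[0,1]^K$. The GaPM-CDM of Cárdenas-Hurtado et al. (2025) gives item $j$ the item response function (IRF)

$$
\pi_j(u)=\sum_{k=1}^K\alpha_{jk}\,g_{jk}(u_k),\qquad j=1,\dots,J. \tag{1}
$$

The weights are nonnegative and sum to one. Each $g_{jk}$ is an unknown continuous nondecreasing function from $[0,1]$ onto itself, and $U$ follows a Gaussian copula. The zero pattern of the weights is the **Q**-matrix.

Their simulations suggest that this model has no rotational indeterminacy, even when **Q** is unknown. Their theory covers generic parameters of a step-function approximation with a fixed grid and fixed $K$. They leave open the identifiability of (1) itself and the consistency of their sieve marginal maximum likelihood estimator (SMMLE) as $J$ and the sample size $N$ grow.

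Other results need additional structure. Douglas (2001) and He (2023) prove asymptotic identifiability for one attribute. Wu et al. (2026) prove local identifiability of parametric PM-CDMs with a known **Q**-matrix and three pure items per attribute. Nonlinear factor models have been identified through pure items or conditions on the loading pattern (Moran et al., 2022; Xu et al., 2023; Kim and Zhou, 2026). Product supports have been used together with polynomial maps or orthogonal Jacobian columns (Ahuja et al., 2023; Simon et al., 2026).

The closest work concerns additive maps. Bodelet et al. (2020) assume twice differentiable components and exclude the linear model. Lachapelle et al. (2023) assume a $C^2$ embedding whose first and second derivatives are linearly independent at every point, which requires $J\ge 2K$. They also allow vector-valued attributes, nonmonotone maps and general supports, which are not treated here.

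This paper shows that, for monotone additive models on a cube, injectivity is enough. Injectivity is also the least one can ask of a measurement model, because two profiles with the same response distribution cannot be told apart. The main result is a unique factorization theorem for sums of curves. It requires no differentiability, and this is what allows it to be applied to limits of nonparametric estimators.

Section 2 gives two examples. Section 3 states the results on identifiability and estimation, and Section 4 discusses their limits. The proofs are in Appendices A and B.

## 2. Motivating examples

### 2.1 A test without pure items

Let $K=2$. Half of the items have IRF $(u_1+u_2)/2$ and the other half have IRF $f_1(u_1)+f_2(u_2)$. Both $f_k$ are continuous and strictly increasing, and every difference quotient of $f_1$ exceeds every difference quotient of $f_2$.

No item is pure. The response probabilities span only two dimensions, and the $f_k$ need not be differentiable, so the results cited above do not apply. However, a move that preserves $u_1+u_2$ changes the second probability. The model is therefore injective, and Section 3 identifies it under any copula with full support.

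### 2.2 A test whose Q-matrix cannot be learned

Let $\pi_j(u)=\alpha_ju_1+(1-\alpha_j)u_2$ with independent attributes, where $\alpha_j=0$ for half of the items and $\alpha_j=1/3$ for the rest. Let $z=(z_1,z_2)$ trace the path

$$(0,0)\to(1,0)\to(0,\tfrac12)\to(1,\tfrac12),$$

spending times $(1-s)/2$, $s$ and $(1-s)/2$ on its three legs, at constant speed on each. Define

$$
\pi_j'(v)=\{\alpha_jz_1(v_1)+(1-\alpha_j)z_2(v_1)\}+(1-\alpha_j)v_2/2 .
$$

The term in braces is nondecreasing because $\alpha_j\le1/3$. Hence $\pi'$ is a GaPM-CDM. All its weights are positive, and it is not injective.

Take $V$ uniform on the square and put $W=(z_1(V_1),\,z_2(V_1)+V_2/2)$, so that $\pi'(V)=\pi(W)$. Given that $V_1$ avoids the middle leg, $W$ is uniform. The two response distributions are thus within $s$ in total variation for every $J$, although their **Q**-matrices differ. No estimator of **Q** is therefore uniformly consistent over all GaPM-CDMs.

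For fixed $s$, the law of $W$ has full support and continuous margins. After these margins are made uniform, $\pi'$ has exactly the response distribution of an injective model with another copula. With general copulas, injectivity must therefore be required of both the true model and its competitors.

## 3. Identifiability and estimation

### 3.1 Model specification

We consider a class that contains (1). The attributes $U\in[0,1]^K$ have uniform margins and copula $D$. Given $U=u$, the binary responses $Y_1,\dots,Y_J$ are independent with success probabilities

$$
\pi_j(u)=\psi(F_j(u)),\qquad F_j(u)=\delta_j+\sum_{k=1}^Kf_{jk}(u_k). \tag{2}
$$

Each $f_{jk}$ is continuous and nondecreasing with $f_{jk}(0)=0$. The $F_j$ take values in a fixed compact interval, on which the known link $\psi$ is increasing and bi-Lipschitz with values in $[0,1]$.

The GaPM-CDM has the identity link, $\delta_j=0$ and $f_{jk}=\alpha_{jk}g_{jk}$. Intercepts allow guessing, the logistic link gives compensatory models, and the exponential link gives conjunctive models of product form. We write $\theta=(K,\delta,f,D)$, $F=(F_1,\dots,F_J)$, and $P_\theta$ for the law of $Y$.

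### 3.2 Uniqueness of additive representations

**Theorem 1 (Unique factorization).** *Let $\mathcal H$ be a real Hilbert space and let $a_1,\dots,a_K,b_1,\dots,b_{K'}:[0,1]\to\mathcal H$ be continuous. Suppose that*

$$
F(u)=\sum_{k=1}^Ka_k(u_k)\qquad\text{and}\qquad F'(v)=\sum_{l=1}^{K'}b_l(v_l)
$$

*are injective on their cubes and have the same image. Suppose also that, for some $\nu\in\mathcal H$, every $\langle\nu,a_k(\cdot)\rangle$ is strictly increasing. Then $K=K'$, and there are a permutation $\sigma$ and homeomorphisms $\varphi_k$ of $[0,1]$ such that*

$$
F'(v)=F\big(\varphi_1(v_{\sigma(1)}),\dots,\varphi_K(v_{\sigma(K)})\big)\quad\text{for all }v.
$$

*If every $\langle\nu,b_l(\cdot)\rangle$ is increasing, then so is every $\varphi_k$.*

In an injective model of the form (2), one can take $\nu=(1,\dots,1)$. The theorem itself does not require individual items to be monotone.

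**Remark 1 (Why rotation disappears).** In the normal linear factor model, the image of $F$ is a subspace and carries no information about the axes. Here the image is compact. If both maps were $C^1$ embeddings, one could read the curves off its corners and edges. That argument is unavailable for the GaPM-CDM. Kinks create false corners, tangencies can hide true ones, and limits of sieve estimators are merely continuous. The proof instead factorizes a polynomial that records the topology of the sublevel sets of a linear functional.

For other response types, Theorem 1 gives exact identifiability at a fixed test length.

**Corollary 1 (Continuous and count responses).** *Let $F$ be as in (2), with unrestricted range. Consider either*

1. *$Y=F(U)+\xi$, where $\xi\sim N(0,\Omega)$ is independent of $U$ and $\Omega$ is an arbitrary unknown covariance matrix; or*
2. *conditionally independent Poisson responses with means $\psi(F_j(U))$, for a known continuous, positive, strictly increasing $\psi$.*

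*Among models with $F$ injective and $D$ of full support, the law of $Y$ determines $K$, $\delta$, $f$, $D$ and, in case 1, $\Omega$, up to relabeling the attributes.*

The case $J=K$ is included. No smaller $J$ is compatible with injectivity.

### 3.3 Identifiability from binary responses

Finitely many binary items give only finitely many probabilities, so we follow Douglas (2001) and let $J$ grow. Write $\langle x,y\rangle_J=J^{-1}\sum_jx_jy_j$, with norm $\|\cdot\|_J$, and let $|\cdot|$ be the maximum norm on the cube.

Fix an integer $\bar K$ and a concave modulus of continuity $\omega$. Fix also nondecreasing functions $\eta$ and $\mu$ that are positive on $(0,1]$, with $\eta(0)=0$.

**Condition 1 (Equicontinuity).** $K\le\bar K$, and $f_{jk}(t)-f_{jk}(s)\le\omega(t-s)$ for all $j$, $k$ and $s\le t$.

**Condition 2 (Separation with tolerance $\epsilon$).** $\|F(u)-F(v)\|_J\ge\eta(|u-v|)-\epsilon$ for all $u,v$.

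**Condition 3 (Full support).** $D$ gives mass at least $\mu(r)$ to every closed ball of radius $r\le1$ centered in the cube.

Let $\Theta_J(\epsilon)$ be the class of $J$-item models satisfying these conditions. Gaussian copulas whose correlation matrices have eigenvalues at least $\lambda>0$ satisfy Condition 3 with a common $\mu$.

Set $d(\theta,\theta')=\infty$ if $K\ne K'$. Otherwise, let $d(\theta,\theta')$ be the minimum, over relabelings of the attributes, of

$$
\max_j|\delta_j-\delta_j'|+\max_{j,k}\|f_{jk}-f_{jk}'\|_\infty+\|D-D'\|_\infty .
$$

**Theorem 2 (Uniform asymptotic identifiability).** *For every $\rho>0$ there is $\epsilon>0$ with the following property. If $J\ge1/\epsilon$, $\theta,\theta'\in\Theta_J(\epsilon)$ and $\mathrm{TV}(P_\theta,P_{\theta'})\le\epsilon$, then $d(\theta,\theta')\le\rho$.*

**Remark 2 (Separation is minimal).** Suppose that items are drawn independently from a bank satisfying Condition 1, and regard $F(u)$ as an element of $L^2$ of the bank. If this map is injective, compactness and the uniform law of large numbers give Condition 2 for some $\eta$, with $\epsilon\to0$ almost surely. If it is not injective, two profiles have the same response distribution at every test length. Injectivity is thus necessary and sufficient for measuring every profile from such a bank.

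### 3.4 Estimation

Suppose that $N$ independent individuals are observed. All limits below are along sequences with $N,J\to\infty$, and the true model lies in $\Theta_J(\epsilon_J)$ with $\epsilon_J\to0$.

We first consider the SMMLE. Take $L$ equally spaced inner knots and put $h=1/(L+1)$. The sieve consists of the GaPM-CDMs in $\Theta_J(\epsilon_J+2\bar K\omega(h))$ that have piecewise linear $f_{jk}$ on this grid and a Gaussian copula with eigenvalues at least $\lambda$. Let $\hat\theta$ maximize the marginal likelihood over this sieve, including over $K\le\bar K$. Score individual $i$ by

$$\hat U_i\in\arg\min_v\|Y_i-\hat\pi(v)\|_J.$$

**Theorem 3 (Consistency of the SMMLE).** *Let the true model be a GaPM-CDM whose Gaussian copula has eigenvalues at least $\lambda$. Suppose that $L\to\infty$ and*

$$
J\sqrt{\omega(1/L)}\,\log L=o(L),\qquad JL\log J=o(N). \tag{3}
$$

*Then $d(\hat\theta,\theta)\to0$ in probability. In particular, $P(\hat K=K)\to1$. After relabeling, $N^{-1}\sum_i|\hat U_i-U_i|\to0$ in probability. If all nonzero weights exceed a constant $2\tau>0$, thresholding $\hat\alpha_{jk}=\hat f_{jk}(1)$ at $\tau$ recovers the entire **Q**-matrix with probability tending to one.*

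**Remark 3 (Knots and dimension).** For Hölder continuous curves, (3) holds with $L\asymp J$ and $J^2\log J=o(N)$. This includes the order of $L$ proposed by Cárdenas-Hurtado et al. (2025). No penalty on $K$ is needed, because a separated model of the wrong dimension cannot reproduce the response distribution. The theorem also applies to an unconstrained sieve maximizer on the event that it satisfies the constraints, which can be checked from the fitted model.

The growth condition (3) is not needed for estimability. Let $(\tilde\theta,\tilde U_1,\dots,\tilde U_N)$ minimize

$$\sum_i\|Y_i-\pi'(v_i)\|_J^2$$

over $\theta'\in\Theta_J(\epsilon_J)$ and scores $v_i$ whose empirical distribution function is uniformly within $N^{-1/4}$ of $D'$. This construction is related to the quantile estimator of Bodelet et al. (2020).

**Theorem 4 (Arbitrary growth and unknown copula).** *Under model (2), whenever $N,J\to\infty$, we have $P(\tilde K=K)\to1$. After relabeling,*

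$$
\sup_u\|\tilde F(u)-F(u)\|_J+\|\tilde D-D\|_\infty+\frac1N\sum_{i=1}^N|\tilde U_i-U_i|\to0\quad\text{in probability}.
$$

Since $f_{jk}(0)=0$, the first term controls each component curve separately.

## 4. Discussions

For monotone additive models on a cube, the condition that makes individuals measurable also makes the exploratory model identifiable. This accounts for the absence of rotation observed in simulations of the GaPM-CDM. It also allows a **Q**-matrix to be estimated for tests that contain no pure items.

Several questions remain open. The passage from Theorem 1 to estimation uses compactness and gives no rate of convergence. The estimators are global optimizers over classes with specified $\omega$ and $\eta$, and no guarantee is given for the algorithms used to compute them. Interactions are covered only when a known link makes them additive. Finally, we do not know whether Theorem 1 holds without the vector $\nu$.

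## Appendix A. Proof of Theorem 1

We first show that, in almost every direction, the local extrema of the two families of curves match in pairs. A pair either agrees exactly or forms a shifted periodic pattern. We then rule out shifted pairs and recover the curves from their extrema.

### A.1 Normalization

We may assume that $\mathcal H$ is separable. Write $w(x)=\langle w,x\rangle$, and let $S$ be the common image. Both $F$ and $F'$ are homeomorphisms onto $S$.

The local minimizers of a sum of univariate functions on a box are the tuples of local minimizers of the summands, and likewise for maximizers. Since $\nu$ has exactly one local minimizer and one local maximizer on $S$, the same holds for every $\nu\circ b_l$. These two points are the endpoints of $[0,1]$, because an interior minimizer would give a local maximizer on each side, and conversely. Hence $\nu\circ b_l$ is strictly monotone. Reverse it if necessary so that it increases.

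Now $F(0)=F'(0)$, as both minimize $\nu$ on $S$. Translate so that every curve starts at $0$, and reparametrize so that $\nu(a_k(t))=t$ and $\nu(b_l(t))=t$. Denote the terminal points by $e_k$ and $e_l'$. We must show that the two families consist of the same curves.

A *chord* of a curve is a nonzero difference of two of its points. Injectivity gives the following property.

> **(I)** Chords taken from distinct curves of one family never sum to zero.

In particular, two curves of one family have no common chord, have different terminal points, and do not contain parallel segments.

### A.2 Generic directions

For a curve $c$ and a direction $w$, let $\mathrm{Min}(c)$ and $\mathrm{Max}(c)$ be the sets of points $c(t)$ at which $w\circ c$ has a local minimum or maximum, endpoints allowed. A superscript $\circ$ restricts to interior $t$. We call these points *extrema*.

**Lemma A1.** *There is a residual set $\mathcal G=-\mathcal G\subset\mathcal H$ such that, for $w\in\mathcal G$, all local extrema of all the curves are strict, and $w$ is injective on the additive group generated by the extrema.*

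*Proof.* For each curve $c$, take a countable family of closed intervals $T$ containing a neighborhood base of its domain. Consider the continuous convex functions $w\mapsto\max_{t\in T}\pm w(c(t))$.

Mazur's theorem states that a continuous convex function on a separable Banach space is Gâteaux differentiable on a dense $G_\delta$ set (Phelps, 1993, Theorem 1.20). Every maximizing vector $\pm c(t)$ is a subgradient. At a point of differentiability, the maximizer is therefore unique and gives the gradient. Intersecting these countably many sets makes all local extrema strict.

For each finite integer combination $\Phi$ of these functions, also remove the boundary of $\{\Phi=0\}$, which is nowhere dense. Let $w$ be a remaining point and let $z$ be an integer combination of its extrema. Some $\Phi$ has value $w(z)$ and gradient $z$ at $w$. If $w(z)=0$, then $\Phi$ vanishes near $w$, so $z=0$. ∎

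### A.3 A product formula

We use persistent homology over $\mathbb Z/2$. A continuous function $g$ on a box has a *barcode*, a multiset of intervals in each degree that records when homology classes of $\{g\le t\}$ appear and disappear. We need the following standard facts (Barannikov, 1994; Cohen-Steiner et al., 2007; Chazal et al., 2016).

- **(P1)** The barcode is invariant under homeomorphisms of the domain. Only finitely many bars are longer than any $r>0$.
- **(P2)** If $\|g-\tilde g\|_\infty<\epsilon$, the barcodes admit a partial matching that moves endpoints by at most $\epsilon$ and leaves unmatched only bars of length at most $2\epsilon$.
- **(P3)** A finite filtered chain complex has a basis compatible with the filtration that consists of single cycles and pairs $(e,\partial e)$. These give the infinite and finite bars, respectively.
- **(P4)** Suppose that the domain is an interval and that all local extrema are strict and have distinct values. Then all bars have degree zero and exactly one is infinite. The left endpoints are the local minimum values, and the finite right endpoints are the interior local maximum values, each occurring once.

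Fact (P4) is the elder rule. A component of a sublevel set appears at a local minimum, and two components merge at an interior local maximum, where the younger one ends.

Let $\mathcal R$ be the integral domain of finite integer combinations of real powers of $x$. Define $\Gamma_r(g)\in\mathcal R[y]$ as follows. Each bar of length greater than $r$, with degree $i$ and endpoints $\beta<\beta'$, contributes

$$y^ix^{\beta}+y^{i+1}x^{\beta'},$$

with the second term omitted if $\beta'=\infty$.

The next lemma is a form of the persistent Künneth formula (Polterovich et al., 2017; Gakhar and Perea, 2019), which Mirth et al. (2021) applied to additive functions. The idea of studying a set through the barcodes of all linear functionals is due to Turner et al. (2014).

**Lemma A2.** *If $g(u)=\sum_kg_k(u_k)$ with each $g_k$ continuous, then $\Gamma_r(g)=\prod_k\Gamma_r(g_k)$ for all but countably many $r>0$.*

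*Proof.* First let the $g_k$ be piecewise linear. Subdivide the box into product cells on which $g$ is affine, and give each cell the maximum of $g$ on it as its value. The cells of value at most $t$ form a deformation retract of $\{g\le t\}$. The resulting filtered complex is the tensor product of the complexes of the $g_k$, with values added.

Decompose each factor by (P3). Consider pairs $(e,v)$ and $(e',v')$, with $\partial e=v$, $\partial e'=v'$ and lengths $\ell\le\ell'$. Their tensor product splits into

$$
(e\otimes v',\ v\otimes v')\qquad\text{and}\qquad(e\otimes e',\ v\otimes e'+e\otimes v').
$$

Both pairs have length $\ell$, and the four generators have the degrees and values of the four product generators. Tensoring with a single cycle preserves length. Thus a product generator belongs to a bar longer than $r$ exactly when all its factors do. This proves the formula.

In general, approximate the $g_k$ uniformly by piecewise linear functions. Suppose that $r$ is not a bar length of $g$ or of any $g_k$. By (P1) and (P2), the terms of each $\Gamma_r$ eventually correspond one to one with those of the limit, and their exponents converge. The formula passes to the limit. ∎

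**Lemma A3.** *Let $w\in\mathcal G$. The curves $a_k$ with $\mathrm{Max}^\circ(a_k)\ne\emptyset$ can be matched bijectively with the curves $b_l$ with $\mathrm{Max}^\circ(b_l)\neq\emptyset$ so that each matched pair satisfies, for some $\tau\in\mathcal H$,*

$$
\mathrm{Min}(b_l)=\mathrm{Min}(a_k)+\tau,\qquad \mathrm{Max}^\circ(b_l)=\mathrm{Max}^\circ(a_k)+\tau. \tag{4}
$$

*Proof.* By (P4),

$$\Gamma_r(w\circ a_k)=x^{\min w\circ a_k}\,\gamma_k,\qquad \gamma_k=P_k+yQ_k.$$

Here $P_k$ has lowest term $1$ and has one more term than $Q_k$. Define $\gamma_l'$ in the same way for $b_l$. The functions $w\circ F$ and $w\circ F'$ differ by a homeomorphism. Lemma A2 therefore gives

$$
\prod_k\gamma_k=\prod_l\gamma_l' \tag{5}
$$

for all but countably many $r$. If $K\ne K'$, pad the shorter product with factors equal to $1$.

For large $r$, all factors equal $1$. We decrease $r$ through the finite bar lengths, which can accumulate only at zero. We show by induction that the factors remain equal term by term, after relabeling.

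Each finite bar length is the value of $w$ on a chord joining two extrema. By Lemma A1 and (I), two curves of one family have no finite bar length in common. At each step, at most one factor changes on each side of (5). Evaluation at $x=y=1$ shows that exactly one changes on each side.

Say that $\gamma_k$ becomes $\tilde\gamma=\tilde P+y\tilde Q$ and that $\gamma_l'=\gamma_l$ becomes $\tilde\gamma'$. If $k=l$, cancellation gives $\tilde\gamma=\tilde\gamma'$. If $k\ne l$ and $\gamma_k=\gamma_l=1$, exchange these two labels in the second family to reduce to $k=l$.

In the remaining case, cancellation gives

$$\tilde\gamma\,\gamma_l=\gamma_k\,\tilde\gamma'.$$

Comparing degrees in $y$ shows that both $\gamma_k$ and $\gamma_l$ have degree one. Work in the fraction field of $\mathcal R$, and consider the root $-P_k/Q_k$ of $\gamma_k$.

This is not a root of $\tilde\gamma$. Otherwise $P_k\tilde Q=\tilde PQ_k$, which at $x=1$ reads $(n+1)\tilde n=(\tilde n+1)n$, where $n<\tilde n$ are the numbers of terms of $Q_k$ and $\tilde Q$. It is therefore a root of $\gamma_l$, and so $P_kQ_l=P_lQ_k$.

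Comparing lowest terms, $Q_k$ and $Q_l$ have the same lowest exponent. By Lemma A1, the curves $a_k$ and $a_l$ then share a chord from the global minimum to an interior maximum. This contradicts (I) and completes the induction.

A factor different from $1$ is never relabeled, so the matching stabilizes as $r\downarrow0$. For a matched pair, the local minimum values and the interior local maximum values agree after subtraction of the respective global minima. Lemma A1 turns these equalities of values into (4). ∎

### A.4 Exact and shifted pairs

Call a pair $(a_k,b_l)$ *exact* at $w$ if $e_k=e_l'$ and the two curves have the same sets $\mathrm{Min}$ and $\mathrm{Max}$.

Call it *shifted* at $w$ if there are $n\ge1$ and vectors $p,q$ with $w(p)w(q)<0$ such that the successive extrema, from the initial point to the terminal point, have increments

$$
p,q,p,\dots,q,p\quad\text{along }a_k,\qquad q,p,q,\dots,p,q\quad\text{along }b_l, \tag{6}
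$$

with $2n+1$ terms in each list.

**Lemma A4.** *For $w\in\mathcal G$, the curves on which $w$ is not monotone can be paired bijectively between the two families so that every pair is exact or shifted.*

*Proof.* Apply Lemma A3 to $w$ and to $-w$. Suppose that a curve has both an interior maximum and an interior minimum. The chord joining them belongs to its match for $w$ and to its match for $-w$. By (I), the two matches coincide, and that curve also has interior extrema of both kinds. This argument applies in either family, so the two matchings combine into one bijection.

Suppose that a pair has interior extrema of only one kind, say maxima. Each curve then has exactly one interior maximum, and its local minima are its two endpoints. Equation (4) and the ordering by $\nu$ force $\tau=0$. The pair is exact.

Otherwise, let $\tau_1$ and $\tau_2$ be the translations for $w$ and $-w$. Suppose first that $\tau_1=\tau_2$. Then all extrema correspond under one translation. Each endpoint lies in the closure of the set of extrema, since a function with no extrema near an endpoint is monotone there and has an extremum at that endpoint. The ordering by $\nu$ gives $\tau_1=0$ and $e_k=e_l'$, so the pair is exact.

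Suppose finally that $c=\tau_1-\tau_2\ne0$. The two versions of (4) give

$$
\mathrm{Max}^\circ(a_k)+c\subset\mathrm{Max}(a_k),\qquad \mathrm{Min}^\circ(a_k)-c\subset\mathrm{Min}(a_k).
$$

Thus $c$ is a chord, and $\nu(c)\ne0$. Replacing $w$ by $-w$ if necessary, assume $\nu(c)>0$.

Repeated addition of $c$ takes any interior maximum to an endpoint, which must be $e_k$. Repeated subtraction takes any interior minimum to $0$. The extrema are therefore finite in number, and they alternate. Hence, for some $n\ge1$,

$$
\mathrm{Min}(a_k)=\{0,c,\dots,nc\},\qquad \mathrm{Max}(a_k)=\{p,p+c,\dots,p+nc\},
$$

where $p=e_k-nc$. With $q=c-p$, this is the first list in (6). Moreover,

$$
\mathrm{Min}(b_l)=\tau_1+\{0,c,\dots,nc\},\qquad \mathrm{Max}(b_l)=\tau_1+\{-q,p,\dots,p+(n-1)c\}.
$$

These finitely many extrema include both endpoints of $b_l$. The first in the order of $\nu$ is $\tau_1-q$, so $\tau_1=q$. This gives the second list. ∎

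### A.5 Shifted pairs do not occur

A *configuration* consists of indices $k,l$, an integer $n\geq1$, vectors $p\ne q$ and a sign $s$, such that $a_k$ and $b_l$ pass in order through the partial sums in (6) and end at the last ones. This divides both curves into *$p$-pieces* and *$q$-pieces*. We have $\nu(p),\nu(q)>0$ and

$$
e_k-e_l'=p-q\ne0,\qquad e_k+e_l'=(2n+1)(p+q). \tag{7}
$$

Thus $(k,l,n)$ determines $p$ and $q$. If $n$ could be arbitrarily large for some $(k,l)$, then $\nu(p),\nu(q)\to0$. Uniform continuity of $a_k$ would give $p,q\to0$, contrary to (7). There are therefore finitely many configurations.

The *cone* $O$ of a configuration is the set of $w$ for which $sw$ is nondecreasing on the $p$-pieces and nonincreasing on the $q$-pieces of both curves. It is closed and convex. Remove the boundaries of these cones from $\mathcal G$, which remains residual and symmetric. Let $\mathcal U$ be the union of the cones with nonempty interior.

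Every pair is exact at each $w\in\mathcal G\setminus\mathcal U$. At $w\in\mathcal G\cap O$, the curves of the configuration are paired with each other. Indeed, the partner of $a_k$ has the chord $p$, and by (I) only $b_l$ does.

**Lemma A5.** *The set $\mathcal U$ is empty.*

*Proof.* **Step 1.** We show that, if $O$ has nonempty interior, then $O\cap q^\perp$ is nowhere dense in $q^\perp$ and $O\cap p^\perp$ is nowhere dense in $p^\perp$. By symmetry, it suffices to treat $q$ with $s=1$.

Interior points of $O$ satisfy $w(p)>0>w(q)$. Since $\nu(p),\nu(q)>0$, the vectors $p$ and $q$ are not parallel.

Suppose that $O$ contains a relatively open subset of $q^\perp$. Every $w$ in this subset is constant on the $q$-pieces, so these pieces are segments parallel to $q$. By Mazur's theorem in $q^\perp$, we can choose $w_0$ in the subset such that the minimizers of $w_0$ on each curve $a_i$ lie on a line parallel to $q$. Also $w_0(p)>0$.

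The function $w_0\circ b_l$ is nondecreasing and is constant on the first piece of $b_l$. Hence the set of minimizers of $w_0$ on $S$ contains a segment. Its preimage under $F$ is a nontrivial connected subset of $\prod_i\arg\min(w_0\circ a_i)$. Some $w_0\circ a_i$ is therefore minimal on an interval, and there $a_i$ traces a segment parallel to $q$.

The curve $a_k$ also contains such a segment, so $i=k$ by (I). Since $w_0\circ a_k$ is nondecreasing and $w_0(p)>0$, the interval lies in the first $p$-piece. The segment is traversed in the direction $q$, because $\nu(q)>0$. Every interior point $w$ of $O$ thus decreases strictly on part of a $p$-piece. This contradicts the definition of $O$.

**Step 2.** Suppose that $\mathcal U\ne\emptyset$. Note that $\nu\notin\mathcal U$.

Let $r$ be one of the finitely many vectors $p$ or $q$. If the segment from $\nu$ to $w$ meets $r^\perp$, it does so at a positive multiple of

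$$w-\frac{w(r)}{\nu(r)}\,\nu.$$

This expression is a continuous open linear map of $w$ onto $r^\perp$. By Step 1, we can choose $w_1\in\mathcal U$ so that the segment $[\nu,w_1]$ avoids the sets $O\cap p^\perp$ and $O\cap q^\perp$ for all cones forming $\mathcal U$.

Let $w_0$ be the first point of this segment in $\mathcal U$. Then $w_0$ is a limit of points of $\mathcal G\setminus\mathcal U$. Each cone of $\mathcal U$ that contains $w_0$ has $w_0(p)w_0(q)\ne0$.

Say that an alternating sign sequence *occurs* in a function $g$ with margin $\epsilon>0$ if there are $t_0<\dots<t_m$ whose successive increments of $g$ have those signs and have absolute value at least $\epsilon$. The $t_i$ can be moved, one at a time, to local extrema without reducing the margin. Hence the same sequences occur, with the same margins, in both members of an exact pair.

Now let $w\to w_0$ within $\mathcal G\setminus\mathcal U$, where all pairs are exact. Terminal points within a family are distinct, so we obtain the following statement.

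> **(E)** If $w_0\circ b_l$ is not monotone, there is a unique $k'$ with $e_{k'}=e_l'$, and the same alternating sequences occur in $w_0\circ a_{k'}$ and $w_0\circ b_l$.

For a configuration whose cone is in $\mathcal U$ and contains $w_0$, the longest sequence occurring in $w_0\circ a_k$ has $2n+1$ terms and starts with $s$. The longest in $w_0\circ b_l$ has $2n+1$ terms and starts with $-s$. Both are unique.

**Step 3.** Choose $w\in\mathcal G$ in a cone of $\mathcal U$ that contains $w_0$. Take it so close to $w_0$ that every cone containing $w$ also contains $w_0$, and that every curve not monotone at $w_0$ is not monotone at $w$.

Let $(k_1,l_1)$ be a shifted pair at $w$, with parameters $n$ and $s$. By (E), there is $k_2$ with $e_{k_2}=e_{l_1}'$, and $k_2\ne k_1$ by (7). The curve $a_{k_2}$ is not monotone at $w$. Its pair is not exact, since its partner would then be $b_{l_1}$, which is already paired with $a_{k_1}$. So it belongs to a shifted pair $(k_2,l_2)$. Comparing longest sequences at $w_0$ shows that this pair has parameters $n$ and $-s$.

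Continue in this way. The map $k_i\mapsto k_{i+1}$ is injective, so it returns to $k_1$ after visiting distinct indices $k_1,\dots,k_m$. The signs alternate, so $m$ is even.

Let $c_i=p_i+q_i$, which is a chord of $a_{k_i}$. By (7), $(2n+1)c_i=e_{k_i}+e_{k_{i+1}}$, where $k_{m+1}=k_1$. Therefore

$$
\sum_{i=1}^m(-1)^ic_i=0,
$$

which contradicts (I). ∎

### A.6 Completion of the proof

By Lemma A5, all pairs are exact at every $w\in\mathcal G$. Let $a_k$ be a curve that is not a segment. Some $w\in\mathcal G$ is not monotone on it, so $e_k=e_l'$ for a unique $l$. In particular, $a_k$ and $b_l$ have the same domain. For every $w\in\mathcal G$, if either curve is not monotone, the two are paired. They therefore have the same interior extrema.

Suppose that $a_k\ne b_l$, and let $T$ be a maximal open interval on which $a_k(t)\ne b_l(t)$. A point common to both curves has the same parameter on each, namely its value under $\nu$. Hence neither curve has an extremum in $T$, for any $w\in\mathcal G$.

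Every $w\in\mathcal G$ is thus monotone along both curves on $T$. By density, so is every $w\in\mathcal H$. This forces both arcs to be straight. Given three noncollinear points, some $w$ takes equal values at the outer two and a different value at the middle one. Both curves are then affine on $T$ and agree at its ends, a contradiction. So $a_k=b_l$.

By symmetry, the two families have the same curves apart from segments. The width of $S$ in direction $w$ is the sum of the widths of the curves in either family. Canceling the common curves gives

$$
\sum_{a_k\text{ a segment}}|w(e_k)|=\sum_{b_l\text{ a segment}}|w(e_l')|\qquad\text{for all }w.
$$

By (I), the vectors on each side are pairwise nonparallel. Comparing the jumps of the gradient across each hyperplane $e_k^\perp$ or $(e_l')^\perp$ shows that the two lists agree up to order and sign. The signs agree because $\nu$ is positive on all of them.

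The two families therefore coincide. Undoing the normalization gives the theorem. ∎

## Appendix B. Proofs of the statistical results

### B.1 Proof of Corollary 1

In case 1, $F(U)$ is bounded, so

$$t^{-2}\log E\exp(tc^\top Y)\to c^\top\Omega c/2\qquad\text{as }t\to\infty.$$

This determines $\Omega$. Division of characteristic functions then determines the law of $F(U)$. In case 2, the joint factorial moments of $Y$ are the joint moments of the bounded vector of Poisson means. They again determine the law of $F(U)$.

The support of this law is the image of $F$. Theorem 1, with $\nu=(1,\dots,1)$, shows that two models with the same law differ by a permutation and increasing homeomorphisms $\varphi_k$. By injectivity, these maps carry one latent distribution to the other. Both distributions have uniform margins, so every $\varphi_k$ is the identity. ∎

### B.2 A stability lemma

**Lemma B1.** *Let $\theta_n,\theta_n'\in\Theta_{J_n}(\epsilon_n)$ with $\epsilon_n\to0$. Let $(U_n,V_n)$ be random pairs whose two distribution functions are uniformly within $o(1)$ of $D_n$ and $D_n'$. Suppose that*

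$$E\|\pi_n(U_n)-\pi_n'(V_n)\|_{J_n}^2\to0.$$

*Then $K_n=K_n'$ for all large $n$. After relabeling,*

$$
\sup_u\|F_n(u)-F_n'(u)\|_{J_n}+\|D_n-D_n'\|_\infty+E|U_n-V_n|\to0 .
$$

*Proof.* It suffices to show that every subsequence has a further subsequence with these properties. We may assume that both dimensions are constant and that $(U_n,V_n)$ converges in law to some $(U,V)$. The laws of $U$ and $V$ are copulas, and they have full support by Condition 3.

Consider the vectors $(1,\dots,1)$, $\delta$, $\delta'$, $(f_{jk}(t))_j$ and $(f_{jl}'(t))_j$. Their inner products are bounded and equicontinuous in the arguments $t$. By the Arzelà–Ascoli theorem, they converge uniformly along a subsequence.

The limit is a positive semidefinite kernel, so it is realized by vectors in a Hilbert space. This gives a vector $\nu$, corresponding to $(1,\dots,1)$, and two continuous additive maps $F$ and $F'$. Condition 2 makes both maps injective.

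The increments of the $f_{jk}$ are nonnegative and bounded by a constant $C$. Every limiting curve $c$ therefore satisfies

$$\|c(t)-c(s)\|^2\le C\langle\nu,c(t)-c(s)\rangle\qquad(s\le t).$$

So $\nu$ is strictly increasing along every curve.

Since the link is bi-Lipschitz, the hypothesis gives $F(U)=F'(V)$ almost surely. By full support, $F$ and $F'$ have the same image. Theorem 1 gives $K=K'$ and $U_k=\varphi_k(V_{\sigma(k)})$ almost surely, with each $\varphi_k$ increasing. Uniform margins force $\varphi_k$ to be the identity.

After relabeling, $F=F'$ and $U=V$. The conclusions now follow from uniform convergence of the inner products and convergence in law, since weak convergence of copulas is uniform. ∎

The lemma holds for all sequences, so it is equivalent to a uniform statement. It can therefore be applied to random models on events of probability tending to one.

### B.3 Proof of Theorem 2

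Take sequences with $J\to\infty$, $\epsilon\to0$ and $\mathrm{TV}(P_\theta,P_{\theta'})\to0$. We show that $d(\theta,\theta')\to0$.

Couple $Y$ and $Y'$ so that $P(Y\ne Y')$ equals the total variation distance. Draw $U$ and $V$ from their conditional laws given $Y$ and $Y'$. Put $\xi=Y-\pi(U)$ and $\xi'=Y'-\pi'(V)$, and let $\mathcal Z$ be the union of the images of $\pi$ and $\pi'$.

By Condition 1, $\mathcal Z$ has an $r$-net of size $m(r)$ not depending on $J$. For fixed $z\in\mathcal Z$, conditional independence gives $E\langle z,\xi\rangle_J^2\le1/(4J)$. Since $\|\xi\|_J\le1$,

$$
E\sup_{z\in\mathcal Z}|\langle z,\xi\rangle_J|\le\inf_{r>0}\left\{r+\sqrt{m(r)/(4J)}\right\}\to0. \tag{8}
$$

The same bound holds for $\xi'$. On the event $Y=Y'$,

$$
\|\pi(U)-\pi'(V)\|_J^2=\langle\pi(U)-\pi'(V),\ \xi'-\xi\rangle_J .
$$

Thus $E\|\pi(U)-\pi'(V)\|_J^2\to0$. Lemma B1 gives equal dimensions and, after relabeling, $\|D-D'\|_\infty\to0$ and $E|U-V|\to0$.

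It remains to control every item. For any continuous function $\chi$ on the cube,

$$
\max_j\left|\int\chi\,\pi_j\,dD-\int\chi\,\pi_j'\,dD'\right|\le E|\chi(U)-\chi(V)|+\|\chi\|_\infty P(Y\ne Y')\to0 .
$$

Choose any sequence of items. Along a subsequence, their two IRFs converge uniformly to functions $\pi_*$ and $\pi_*'$, and both copulas converge to a copula $D_*$ of full support. The last display gives $\int\chi(\pi_*-\pi_*')\,dD_*=0$ for every $\chi$, so $\pi_*=\pi_*'$.

Hence $\max_j\|\pi_j-\pi_j'\|_\infty\to0$. Inverting the link and using $f_{jk}(0)=f_{jk}'(0)=0$ gives $d(\theta,\theta')\to0$. ∎

### B.4 Proof of Theorem 3

We prove consistency in total variation by the bracketing method of Wong and Shen (1995), and then apply Theorem 2.

**Approximation.** Let $\theta^L$ be obtained from the true model by linear interpolation of each $f_{jk}$. The interpolant of $f$ at $t$ is $Ef(h\lfloor t/h+Z\rfloor)$, with $Z$ uniform on $(0,1)$. Jensen's inequality shows that it retains the concave modulus $\omega$. Also $\|\pi_j^L-\pi_j\|_\infty\le K\omega(h)$. Hence $\theta^L$ belongs to the sieve.

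Let $\zeta$ be the smallest distance from a coordinate of $U$ to a knot, including $0$ and $1$, divided by $h$. Then $P(\zeta<t)\le2Kt$. By monotonicity,

$$\pi_j^L(U)\ge\zeta\,\pi_j(U),\qquad 1-\pi_j^L(U)\ge\zeta\,\{1-\pi_j(U)\}.$$

For $R\ge1$ and $0\le x\le R$, we have $x\log x-x+1\le C(1+\log R)(\sqrt x-1)^2$. The conditional Kullback–Leibler divergence for item $j$ is therefore at most $C\{1+\log(1/\zeta)\}B_j$, where

$$
B_j=\Big(\sqrt{\pi_j}-\sqrt{\pi_j^L}\Big)^2+\Big(\sqrt{1-\pi_j}-\sqrt{1-\pi_j^L}\Big)^2\le2 .
$$

For nonnegative numbers, $(\sqrt{\sum x_k}-\sqrt{\sum y_k})^2\le\sum(\sqrt{x_k}-\sqrt{y_k})^2$. Apply this to $\pi_j=\sum_kf_{jk}$ and to $1-\pi_j=\sum_k\{f_{jk}(1)-f_{jk}\}$.

The square root of each summand is monotone. Its absolute increments over the grid cells sum to at most $1$, and each is at most $\sqrt{\omega(h)}$. Each cell has probability $h$, so

$$EB_j\le2Kh\sqrt{\omega(h)}.$$

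Moreover, $E\{\log(1/\zeta)-2\log L\}_+\le2K/L^2$. Summing over items and marginalizing over $U$ gives

$$
\mathrm{KL}(P_\theta\,\|\,P_{\theta^L})\le CJ\left\{\frac{\sqrt{\omega(1/L)}\log L}{L}+\frac1{L^2}\right\}\to0 .
$$

The limit follows from (3), because concavity gives $\omega(t)\ge t\,\omega(1)$.

Write $p$, $p^L$ and $\hat p$ for the probability mass functions of $\theta$, $\theta^L$ and $\hat\theta$. Then

$$E\{\log(p/p^L)\}_+\le\mathrm{KL}(P_\theta\,\|\,P_{\theta^L})+\mathrm{TV}(P_\theta,P_{\theta^L})\to0.$$

By Markov's inequality and the definition of $\hat\theta$,

$$
\sum_{i=1}^N\log\frac{\hat p(Y_i)}{p(Y_i)}\ge-o_P(N). \tag{9}
$$

**Bracketing.** Fix $\rho\in(0,1)$. Partition the sieve into cells on which $K$ is constant, the knot values of each $f_{jk}$ vary by at most $r/\bar K$, and any two correlation matrices satisfy $\Sigma\preceq(1+s)\Sigma'$. For a representative $(\bar\pi,\bar\Sigma)$ of a cell, define

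$$
p^+(y)=(1+s)^K\int\prod_j\{\bar\pi_j(\Phi(z))+r\}^{y_j}\{1-\bar\pi_j(\Phi(z))+r\}^{1-y_j}\,\phi_{(1+s)\bar\Sigma}(z)\,dz .
$$

Here $\Phi$ is the standard normal distribution function, applied coordinatewise, and $\phi_\Sigma$ is the centered normal density with covariance $\Sigma$.

The function $p^+$ dominates every mass function in the cell and has total mass $(1+s)^K(1+2r)^J$. Taking $s$ and $Jr$ to be small constants makes this at most $1+\rho^4/16$. The logarithm of the number of cells is $O(JL\log J)=o(N)$.

Suppose that a cell contains a mass function $p'$ with $\mathrm{TV}(p,p')\ge\rho$. Then

$$
\sum_y\sqrt{pp^+}\le\sum_y\sqrt{pp'}+\Big\{\sum_y(p^+-p')\Big\}^{1/2}\le1-\frac{\rho^2}2+\frac{\rho^2}4 .
$$

Markov's inequality gives

$$
P\Big\{\sum_i\log\frac{p^+(Y_i)}{p(Y_i)}\ge-\frac{N\rho^2}4\Big\}\le e^{-N\rho^2/8}.
$$

A union bound over cells, together with (9), shows that $\mathrm{TV}(P_{\hat\theta},P_\theta)\to0$ in probability. Theorem 2 gives $d(\hat\theta,\theta)\to0$ in probability. The claims about $\hat K$ and **Q** follow.

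**Scores.** After relabeling, put $\Delta=\sup_v\|\hat\pi(v)-\pi(v)\|_J=o_P(1)$ and $\xi_i=Y_i-\pi(U_i)$. The definition of $\hat U_i$ gives $\|Y_i-\pi(\hat U_i)\|_J\le\|\xi_i\|_J+2\Delta$. Squaring,

$$
\|\pi(\hat U_i)-\pi(U_i)\|_J^2\le4\sup_v|\langle\pi(v),\xi_i\rangle_J|+4\Delta+4\Delta^2 .
$$

The average over $i$ tends to zero in probability by (8). Condition 2 then gives $N^{-1}\sum_i|\hat U_i-U_i|\to0$ in probability. ∎

### B.5 Proof of Theorem 4

The empirical distribution function of the $U_i$ is uniformly within $O_P(N^{-1/2})$ of $D$. The true model and scores are therefore feasible with probability tending to one.

Let $\Xi$ be the $N\times J$ matrix with rows $Y_i-\pi(U_i)$. On the feasibility event, comparing sums of squares gives

$$
\frac1N\sum_i\|\tilde\pi(\tilde U_i)-\pi(U_i)\|_J^2\le\frac4{NJ}\sup_M\Big|\sum_{i,j}\Xi_{ij}M_{ij}\Big|, \tag{10}
$$

where $M$ ranges over the matrices $(\pi_j'(v_i))$ of feasible models and scores.

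Round the scores to a fixed grid. By Condition 1, every such $M$ is entrywise within $r$ of a matrix with entries in $[0,1]$ and rank at most $m(r)$, where $m(r)$ does not depend on $N$ or $J$. That matrix has nuclear norm at most $\sqrt{m(r)NJ}$.

Given the attributes, the entries of $\Xi$ are independent, centered and bounded by one. For such matrices, $E\|\Xi\|_{\mathrm{op}}\le C(\sqrt N+\sqrt J)$ (Latała, 2005). The expectation of the right side of (10) is thus at most

$$
4r+C\sqrt{m(r)}\,\big(N^{-1/2}+J^{-1/2}\big).
$$

As $r$ is arbitrary, the left side of (10) tends to zero in probability. Apply Lemma B1 to $\theta$, $\tilde\theta$ and the empirical distribution of the pairs $(U_i,\tilde U_i)$. ∎

## References

Ahuja, K., Mahajan, D., Wang, Y., and Bengio, Y. (2023). Interventional causal representation learning. *International Conference on Machine Learning*.

Barannikov, S. (1994). The framed Morse complex and its invariants. *Advances in Soviet Mathematics*, 21, 93–115.

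Bodelet, J., Blanc, G., Shan, J., Muniz Terrera, G., and Chén, O. Y. (2020). Statistical quantile learning for large, nonlinear, and additive latent variable models. arXiv:2003.13119.

Cárdenas-Hurtado, C., Lee, S. M., Chen, Y., and Moustaki, I. (2025). A generalized additive partial-mastery cognitive diagnosis model. arXiv:2511.20191.

Chazal, F., de Silva, V., Glisse, M., and Oudot, S. (2016). *The Structure and Stability of Persistence Modules*. Springer.

Cohen-Steiner, D., Edelsbrunner, H., and Harer, J. (2007). Stability of persistence diagrams. *Discrete & Computational Geometry*, 37, 103–120.

Douglas, J. A. (2001). Asymptotic identifiability of nonparametric item response models. *Psychometrika*, 66, 531–540.

Gakhar, H. and Perea, J. A. (2019). Künneth formulae in persistent homology. arXiv:1910.05656.

He, Y. (2023). Extended asymptotic identifiability of nonparametric item response models. arXiv:2310.20165.

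Kim, D. S. and Zhou, Q. (2026). Identification of nonlinear and dependent latent factor structure through clique search. arXiv:2609.32926.

Lachapelle, S., Mahajan, D., Mitliagkas, I., and Lacoste-Julien, S. (2023). Additive decoders for latent variables identification and Cartesian-product extrapolation. *Advances in Neural Information Processing Systems*, 36.

Latała, R. (2005). Some estimates of norms of random matrices. *Proceedings of the American Mathematical Society*, 133, 1273–1282.

Mirth, J., Zhai, Y., Bush, J., et al. (2021). Representations of energy landscapes by sublevelset persistent homology: An example with n-alkanes. *Journal of Chemical Physics*, 154, 114114.

Moran, G. E., Sridhar, D., Wang, Y., and Blei, D. M. (2022). Identifiable deep generative models via sparse decoding. *Transactions on Machine Learning Research*.

Phelps, R. R. (1993). *Convex Functions, Monotone Operators and Differentiability*, 2nd edition. Springer.

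Polterovich, L., Shelukhin, E., and Stojisavljević, V. (2017). Persistence modules with operators in Morse and Floer theory. *Moscow Mathematical Journal*, 17, 757–786.

Shang, Z., Erosheva, E. A., and Xu, G. (2021). Partial-mastery cognitive diagnosis models. *Annals of Applied Statistics*, 15, 1529–1555.

Simon, M. C., Frossard, P., and De Vleeschouwer, C. (2026). Unsupervised disentanglement without compromises: How functional orthogonality enforces identifiability. arXiv:2606.21385.

Turner, K., Mukherjee, S., and Boyer, D. M. (2014). Persistent homology transform for modeling shapes and surfaces. *Information and Inference*, 3, 310–344.

Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Annals of Statistics*, 23, 339–362.

Wu, J., Martinková, P., and Erosheva, E. (2026). Identifiability of partial-mastery cognitive diagnostic models. arXiv:2607.16593.

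Xu, M., Herring, A. H., and Dunson, D. B. (2023). Identifiable and interpretable nonparametric factor analysis. arXiv:2311.08254.
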